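\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\id}{\mathrm{id}}

\title{Binary codes and the diffeomorphism problem\\ for simply-connected 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By classical theorems of Freedman and Donaldson, one can decide in polynomial time whether two triangulated closed simply-connected 4-manifolds are homeomorphic.
In this paper we prove a lower bound for the corresponding smooth problem. We associate to each binary linear code, in polynomial time, a triangulated closed simply-connected 4-manifold whose homeomorphism type depends only on the length of the code, and whose diffeomorphism type records exactly the code up to permutation of the coordinates.
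As a consequence, the diffeomorphism problem for simply-connected 4-manifolds is at least as hard as code equivalence, and hence as graph isomorphism, even for pairs of homeomorphic manifolds.
\end{abstract}

\section{Introduction}

Closed simply-connected smooth 4-manifolds may be compared either up to homeomorphism or up to diffeomorphism. The first comparison is computationally easy. By \cite{Freedman} and \cite{Donaldson}, it suffices to know the rank, signature and parity of the intersection form, and linear algebra extracts these from a triangulation in polynomial time (see \cite{Algorithms} for an algorithmic treatment). For the second comparison no algorithm is known; indeed, \cite{Algorithms} asks whether one can decide if two homeomorphic smooth 4-manifolds are diffeomorphic. It is therefore natural to ask whether exotic smooth structures are, by themselves, a source of computational difficulty.

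\smallskip

Earlier lower bounds in dimension 4 rely on the fundamental group. This is the case for Markov's theorem \cite{Markov}, for its recent refinements (see \cite{Gordon}, \cite{TwoRelator}) and for Burke's PSPACE-hardness theorem \cite{Burke}. They say nothing about inputs which are known to be simply-connected. The result closest to ours concerns dimension 3, where Lackenby \cite{Lackenby} reduced graph isomorphism to the homeomorphism problem by encoding a graph in the torus decomposition of a 3-manifold.

Our aim is to give what is, to our knowledge, the first hardness result for the smooth classification of closed simply-connected 4-manifolds.

\medskip

Recall that \emph{code equivalence} is the problem of deciding whether two linear subspaces of $\F^n$, given by generator matrices, differ by a permutation of the coordinates. Graph isomorphism reduces to it \cite{Petrank-Roth}. However, graph isomorphism can be solved in quasipolynomial time \cite{Babai}, while the worst-case bounds we know of for code equivalence are exponential in $n$ (see \cite{BCGQ}).

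We describe how to turn a code into a smooth 4-manifold (Procedures A and B and Theorem \ref{main} in Section \ref{sec.manifolds}) and how to triangulate it efficiently (Procedure C in Section \ref{sec.triangulations}). The outcome is the following statement.

\begin{thm}\label{intro1}
There is a polynomial-time algorithm which, given a generator matrix of a binary linear code $C$ of length $n$, produces a triangulation with $O(n^7)$ simplices of a closed simply-connected smooth 4-manifold $M(C)$. For any two codes $C,C'$ of the same length:
\begin{itemize}
\item[(i)] $M(C)$ and $M(C')$ are homeomorphic;
\item[(ii)] $M(C)$ and $M(C')$ are diffeomorphic if and only if $C$ and $C'$ are equivalent.
\end{itemize}
\end{thm}

In terms of complexity, this yields:

\begin{thm}\label{intro2}
Code equivalence and graph isomorphism admit polynomial-time many-one reductions to the problem of deciding whether two triangulated closed simply-connected 4-manifolds, which are promised to be homeomorphic, are diffeomorphic.
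\end{thm}

Thus a polynomial (resp.\ quasipolynomial) algorithm for the smooth problem would give a polynomial (resp.\ quasipolynomial) algorithm for code equivalence.

\medskip

The manifolds are told apart by means of the knot surgery formula of Fintushel and Stern \cite{FS}. The main difficulty lies in the opposite direction. A construction of polynomial size cannot list all codewords, so it works from a basis of the code, and the smooth structure must then be shown to forget this basis. We achieve this by storing the code in the monodromy \emph{group} of a surface bundle.

\medskip

We stress that Theorem \ref{intro2} is only a lower bound. It does not settle whether the diffeomorphism problem for simply-connected 4-manifolds is decidable, nor whether it is NP-hard.

\section{Codes, 4-manifolds and mapping class groups}\label{sec.prelim}

This section collects the notions and the known results that will be needed; general references are \cite{GS} for 4-manifolds and \cite{FM} for surfaces. Manifolds are smooth and oriented, and homology has integer coefficients unless otherwise specified. A PL 4-manifold has a compatible smooth structure, unique up to diffeomorphism, so a triangulation specifies a smooth 4-manifold.

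\begin{defn}
A \emph{code} of length $n\ge1$ is a linear subspace $C\subseteq\F^n$. Two codes are \emph{equivalent} if a permutation of the coordinates carries one onto the other. We call $C$ \emph{admissible} if $n\ge 3$ and $C$ contains no vector of the standard basis.
\end{defn}

Let $C^\perp$ be the orthogonal of $C$ for the standard scalar product. If $C$ is admissible then, since $C=(C^\perp)^\perp$, for each $j$ there is $u\in C^\perp$ with $u_j=1$.

\begin{rem}\label{triple}
For any code $C$, the code $C^{(3)}=\{(v,v,v)\mid v\in C\}$ is admissible. Two codes of dimension $k$ are equivalent exactly when their generator matrices have the same multiset of columns up to the action of $\mathrm{GL}(k,\F)$. Passing to $C^{(3)}$ triples all multiplicities, so $C^{(3)}$ and $C'^{(3)}$ are equivalent if and only if $C$ and $C'$ are.
\end{rem}

Let $X$ be a closed simply-connected 4-manifold with $b^+(X)>1$. Via Poincar\'e duality, we regard its Seiberg--Witten invariant as an element $\SW_X$ of the group ring $\Z[H_2(X)]$, whose monomials are written $e^x$. Orientation-preserving diffeomorphisms preserve $\SW_X$ up to sign. The classes occurring with non-zero coefficient are called \emph{basic}.

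Given a torus $T\subset X$ of self-intersection zero and a knot $K\subset \mathbb S^3$, \emph{knot surgery} replaces a tubular neighbourhood of $T$ by the product of $\mathbb S^1$ with the exterior of $K$, the longitude of $K$ being glued to the meridian of $T$. We denote the result by $X_K$. Collapsing the knot exterior onto a solid torus gives a homology equivalence $X_K\to X$, by which we identify $H_2(X_K)$ with $H_2(X)$.

\begin{thm}[{\cite[Theorem 1.5]{FS}}]\label{knotsurgery}
Let $X$ be as above, and let $T$ be a regular fiber in a cusp neighbourhood, with $[T]\neq0$ and $\pi_1(X-T)=1$. Then
$$\SW_{X_K}=\pm\,\SW_X\cdot\Delta_K(e^{2[T]}),$$
where $\Delta_K$ is the symmetrized Alexander polynomial of $K$.
\end{thm}

\begin{thm}[\cite{Taubes1}, \cite{Taubes2}]\label{taubes}
Let $X$ be as above, with a symplectic form $\omega$ and canonical class $\kappa$. Then $e^{\kappa}$ and $e^{-\kappa}$ have coefficient $\pm1$ in $\SW_X$, and any other basic class $x$ satisfies $|\omega(x)|<\omega(\kappa)$.
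\end{thm}

\begin{prop}[{\cite[Theorem 1.4 and Lemma 1.6]{Gompf}}]\label{gompf}\
\begin{itemize}
\item[(i)] The fiber sum of two closed symplectic 4-manifolds, along connected symplectic surfaces of self-intersection zero and of equal genus and area, has a symplectic form agreeing with the given ones away from the surfaces.
\item[(ii)] Disjoint oriented Lagrangian tori in a closed symplectic 4-manifold, whose real homology classes are linearly independent, become symplectic with the given orientations after a small perturbation of the form.
\end{itemize}
\end{prop}

Finally, let $\Sigma=\Sigma_n$ be the surface of genus $n$ with one boundary component, seen as a disk with a row of $n$ identical handles. The $i$-th handle contains simple closed curves $a_i,b_i$ meeting once, with $a_i\cdot b_i=1$. Join the handles to a base point in front of the row by the standard arcs, which are disjoint except at that point. For $I\subseteq\{1,\dots,n\}$, let $\Sigma_I$ be a regular neighbourhood of the handles and arcs with index in $I$.

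We write $\Mod(\Sigma)$ for the mapping class group relative to the boundary and $t_c$ for the Dehn twist along $c$. The action on $H_1(\Sigma)$ gives a surjection $\Mod(\Sigma)\to\Sp(2n,\Z)$, whose kernel is the \emph{Torelli group}.

\begin{thm}[{\cite{Putman}; in this form \cite[Section 4]{Church-Putman}}]\label{torelli}
For $n\ge3$, the Torelli group of $\Sigma_n$ is generated by the Torelli groups of the subsurfaces $\Sigma_I$ with $|I|=3$.
\end{thm}

\section{From codes to simply-connected 4-manifolds}\label{sec.manifolds}

We first replace a code by a group. For $v\in\F^n$, set $\beta(v)=\sum_j v_j[b_j]\in H_1(\Sigma;\F)$.

\begin{defn}
The \emph{group of a code} $C\subseteq\F^n$ is
$$G(C)=\{\varphi\in\Mod(\Sigma)\mid \varphi_*\beta(v)=\beta(v)\ \text{ for all } v\in C\}.$$
\end{defn}

This group has finite index in $\Mod(\Sigma)$, hence it is finitely generated. The group of the zero code is $\Mod(\Sigma)$ itself. In what follows, $C$ is admissible and $m$ is an integer such that both $G(C)$ and $\Mod(\Sigma)$ can be generated by $m$ elements.

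\bigskip

\noindent\textbf{PROCEDURE A -- from $C$ to a surface bundle $E$:}
\begin{enumerate}
\item Choose $m$ generators of $G(C)$ and append $m$ copies of the identity, so as to get a $2m$-tuple $(\varphi^-_1,\dots,\varphi^-_{2m})$. In the same way, obtain $(\varphi^+_1,\dots,\varphi^+_{2m})$ from $m$ generators of $\Mod(\Sigma)$. Represent all these classes by diffeomorphisms which are the identity near $\partial\Sigma$.
\item Write the closed surface $S$ of genus $g=4m$ as
$$S=S_-\cup(\mathbb S^1\times[-2,2])\cup S_+,$$
where $S_\pm$ has genus $2m$ and boundary $\mathbb S^1\times\{\pm2\}$. The middle annulus will be called the \emph{neck}. In the interior of $S_\pm$ fix disjoint simple closed curves $c^\pm_1,\dots,c^\pm_{2m}$ with connected complement.
\item Cut $S\times\Sigma$ along each $c_i^\pm\times\Sigma$ and reglue by $\id\times\varphi^\pm_i$.
\end{enumerate}

The result is a $\Sigma$-bundle $E\to S$, which is a product over the neck and has boundary $S\times\partial\Sigma$. Let $E_\pm$ be its restriction to $S_\pm$. Recording the crossings of a loop with the curves $c^\pm_i$ defines a surjection $p_\pm$ from $\pi_1(S_\pm)$ to the free group $F_{2m}$. The monodromy of $E_\pm$ is $\rho_\pm\circ p_\pm$, where $\rho_\pm$ sends the $i$-th generator to $\varphi_i^\pm$. So the monodromy group of $E_-$ is $G(C)$ and that of $E_+$ is $\Mod(\Sigma)$.

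\medskip

Two more pieces are needed. Neither depends on the code.

\smallskip

\emph{The manifold $Z$.} Let $\iota$ be the hyperelliptic involution of $S$ and $r$ the rotation of $\mathbb S^2$ by $\pi$. Let $R$ be the minimal resolution of the $4g+4$ nodes of $(S\times\mathbb S^2)/(\iota\times r)$. This is the rational surface $\mathbb{CP}^2\#(4g+5)\overline{\mathbb{CP}}{}^2$, and it fibers over the sphere with generic fiber $S$. Each of its two singular fibers contains a sphere of self-intersection $-(g+1)$, the proper transform of $S/\iota$. A deformation near these fibers gives the standard hyperelliptic Lefschetz fibration, whose vanishing cycles are the curves $d_1,\dots,d_{2g+1}$ of a chain (see \cite[Sections 7.3 and 8.4]{GS}).

By Humphries' theorem, $\Mod(S)$ is generated by the twists along $d_1,\dots,d_{2g}$ and one more curve $d_0$, which meets $d_4$ once. The diffeomorphism $w=t_{d_4}t_{d_0}$ sends $d_4$ to $d_0$. Let $\widehat Z$ be the fiber sum of two copies of $R$, twisted by $w$ so that $d_0$ is also a vanishing cycle. Then $\widehat Z$ is a symplectic Lefschetz fibration whose monodromy group is the whole of $\Mod(S)$.

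We denote by $Z$ the complement in $\widehat Z$ of an open neighbourhood of a regular fiber; thus $\partial Z=S\times\mathbb S^1$. Since $Z$ is a Lefschetz fibration over a disk and the chain normally generates $\pi_1(S)$, the manifold $Z$ is simply-connected.

\smallskip

\emph{The manifold $Q$.} Take an elliptic fibration with a cusp fiber on the rational elliptic surface $E(1)$. Let $Q_0$ be the complement of an open neighbourhood of a regular fiber $F$, and let $F'\subset Q_0$ be a regular fiber close to the cusp. Fix once and for all a manifold $Q$ obtained from $Q_0$ by knot surgery along $F'$ with the twist knot $5_2$, whose Alexander polynomial is
$$\Delta(t)=2t-3+2t^{-1}.$$
The vanishing cycles kill the fundamental group of the fiber. Hence $Q_0$ is simply-connected, and $\pi_1(Q_0-F')$ is cyclic, generated by the meridian of $F$ or equally by that of $F'$. The manifold $Q$ is simply-connected too: the group of the inserted piece is normally generated by two loops on a fiber, so it dies in $Q$, and with it the meridian of $F'$.

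\bigskip

\noindent\textbf{PROCEDURE B -- from $E$ to the closed 4-manifold $X_m(C)$:}
\begin{enumerate}
\item Glue $Z$ to $E$ along $S\times\mathbb S^1$, respecting the product structures. Call the result $X_0$.
\item For $j=1,\dots,n$, consider in the product region over the neck the torus $T_j$ and its neighbourhood $N_j$:
$$T_j=\mathbb S^1\times\{0\}\times b_j,\qquad N_j=\mathbb S^1\times[-\tfrac12,\tfrac12]\times A_j.$$
Here $A_j$ is a standard annulus around $b_j$ in the $j$-th handle.
\item Replace each $N_j$ by a copy of $Q$, glued as in a fiber sum along $T_j$ and $F$. Use the same gluing map, in the above product coordinates, for all $j$.
\end{enumerate}

The next theorem shows in particular that $X_m(C)$ does not depend on the generators chosen in Procedure A.

\begin{thm}\label{main}
Let $C,C'$ be admissible codes of length $n$. Let $X_m(C)$ and $X_m(C')$ be obtained via Procedures A and B, with the same $m$ and any choice of generators. Then:
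\begin{itemize}
\item[(i)] $X_m(C)$ and $X_m(C')$ are simply-connected and homeomorphic;
\item[(ii)] they are diffeomorphic if and only if $C$ and $C'$ are equivalent.
\end{itemize}
\end{thm}

The proof occupies Section \ref{sec.proof}. Before that, we give two examples.

\begin{example}
Let $\Gamma$ be a 3-connected simple graph and $C(\Gamma)$ its cycle space, a code whose coordinates are the edges. By Whitney's theorem \cite{Whitney}, $C(\Gamma)$ determines $\Gamma$, and therefore so does the smooth structure of $X_m(C(\Gamma))$. Any non-empty simple graph becomes 3-connected after adding three vertices adjacent to all the others, and this operation preserves and reflects isomorphism. This makes the encoding of graphs explicit.
\end{example}

\begin{example}
The two doubly-even self-dual codes of length 16 are inequivalent, although they have the same weight enumerator. By Theorem \ref{main}, they give rise to an exotic pair.
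\end{example}

\section{Proof of Theorem \ref{main}}\label{sec.proof}

The argument consists of four steps:
\begin{itemize}
\item[(i)] a change of generators of the monodromy groups is realized by a diffeomorphism of the base $S$, which $Z$ absorbs (Proposition \ref{invariance});
\item[(ii)] $X_0$ is simply-connected, and remains so when any one torus $T_j$ is removed (Lemma \ref{pi1});
\item[(iii)] the classes of the tori are independent over $\Z$, while their relations modulo 2 are exactly the codewords (Proposition \ref{relations});
\item[(iv)] the Seiberg--Witten invariant determines these classes up to order and signs (Proposition \ref{detect}).
\end{itemize}

We begin with a geometric form of an observation of Auroux on factorizations of central elements (see \cite{Auroux}).

\begin{lemma}\label{extension}
For each orientation-preserving diffeomorphism $f$ of $S$, the map $f\times\id$ of $\partial Z=S\times\mathbb S^1$ extends to a diffeomorphism of $Z$.
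\end{lemma}

\begin{proof}
Write $\widehat Z=Z\cup(S\times D)$, where $D$ is a disk of regular values. Choose a loop of regular values, based at the center of $D$, whose monodromy is isotopic to $f$. Push $D$ along this loop by an isotopy of the base sphere which is supported away from the critical values and ends with the identity on $D$. Lift this isotopy to $\widehat Z$ by means of a connection.

The final map preserves $Z$, and on $S\times D$ it has the form $(x,z)\mapsto(f_z(x),z)$, with $f_0$ isotopic to $f$. Since $D$ is contractible, its restriction to $\partial Z$ is isotopic to $f\times\id$. Inserting this isotopy in a collar of $\partial Z$ gives the extension.
\end{proof}

\begin{prop}\label{invariance}
If $C$ and $C'$ are equivalent, then $X_m(C)$ and $X_m(C')$ are diffeomorphic.
\end{prop}

\begin{proof}
Let $E,E'$ be the two bundles, and let the permutation $\sigma$ carry $C$ onto $C'$. Choose a diffeomorphism $\psi$ of $\Sigma$ which is the identity near the boundary and takes the $j$-th handle to the $\sigma(j)$-th one by the standard identification. Then $\psi\,G(C)\,\psi^{-1}=G(C')$.

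The map $\id\times\psi$ identifies $E$ with the bundle defined by the tuples $(\psi\varphi_i^\pm\psi^{-1})$. It is the identity on the boundary, and it sends $N_j$ to $N_{\sigma(j)}$ preserving product coordinates. Hence it extends over $Z$ and over the copies of $Q$. So we may assume that $C=C'$, and that $E$ and $E'$ differ only in the choice of generators.

We now use a standard remark on Nielsen equivalence. If two $m$-tuples $\mathbf x,\mathbf y$ generate the same group, then Nielsen moves give
$$(\mathbf x,\mathbf 1)\sim(\mathbf x,\mathbf y)\sim(\mathbf 1,\mathbf y)\sim(\mathbf y,\mathbf 1).$$
Hence there are automorphisms $\alpha_\pm$ of $F_{2m}$ with $\rho'_\pm\circ\alpha_\pm=\rho_\pm$.

Regard $S_\pm$ as the complement of a disk in the boundary of the handlebody with meridians $c_i^\pm$, so that $p_\pm$ is induced by inclusion. Each elementary Nielsen move is realized by sliding, exchanging or flipping handles, keeping that disk fixed. Thus there is a diffeomorphism $f_\pm$ of $S_\pm$, equal to the identity near the boundary, with $p_\pm\circ(f_\pm)_*=\alpha_\pm\circ p_\pm$. It follows that $E_\pm$ and $f_\pm^*E'_\pm$ have the same monodromy.

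Both are bundles with structure group $\mathrm{Diff}(\Sigma\ \mathrm{rel}\ \partial\Sigma)$, trivialized over $\partial S_\pm$. The components of this group are contractible \cite{Earle-Schatz}, so such bundles are classified by their monodromy. We obtain a diffeomorphism $E\to E'$ which is the identity over the neck and restricts to $f\times\id$ on the boundary, where $f=f_-\cup\id\cup f_+$. It extends over $Z$ by Lemma \ref{extension}, and over the copies of $Q$ by the identity.
\end{proof}

For the converse we need some specific elements of $G(C)$. Let $\Lambda\subseteq H_1(\Sigma)$ be the subgroup generated by all classes $\varphi_*y-y$, with $\varphi\in G(C)$ and $y\in H_1(\Sigma)$. For $u\in\F^n$, set $a(u)=\sum_{u_i=1}[a_i]\in H_1(\Sigma)$. Then
\begin{equation}\label{lambda}
2[a_j]\in\Lambda\quad\text{for all } j,\qquad\qquad a(u)\in\Lambda\quad\text{for all } u\in C^\perp.
\end{equation}
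Indeed, $t_{a_j}^2$ acts trivially modulo 2 and changes $[b_j]$ by $\pm2[a_j]$. If $0\ne u\in C^\perp$, the primitive class $a(u)$ is represented by a simple closed curve $c$. Since $c\cdot\beta(v)=u\cdot v=0$ in $\F$ for all $v\in C$, the twist $t_c$ lies in $G(C)$. It changes $[b_i]$ by $\pm a(u)$ whenever $u_i=1$.

As $C$ is admissible, \eqref{lambda} shows that
\begin{equation}\label{unit}
\text{for each $j$ there is $x\in\Lambda$ with $x\cdot b_j=1$.}
\end{equation}

For $0\le j\le n$, let $Y_j$ be obtained from $X_0$ by replacing $N_1,\dots,N_j$ with $Q$ and $N_{j+1},\dots,N_n$ with $Q_0$. Then $Y_0$ is a fiber sum of $X_0$ with $n$ copies of $E(1)$, and $Y_n=X_m(C)$. Moreover $Y_j$ is obtained from $Y_{j-1}$ by knot surgery along the fiber $F'_j$ of the $j$-th copy of $Q_0$.

\begin{lemma}\label{pi1}
For $j=1,\dots,n$, both $X_0-T_j$ and $Y_{j-1}-F'_j$ are simply-connected. So are $X_0$ and $Y_0,\dots,Y_n$.
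\end{lemma}

\begin{proof}
Take the base point of $\Sigma$ on its boundary. Up to homotopy, $E-T_j$ is the union of $E_+$ and $E_-$ along the connected set $\mathbb S^1\times(\Sigma-b_j)$. The group $\pi_1(E_\pm)$ is a semidirect product $\pi_1(\Sigma)\rtimes\pi_1(S_\pm)$, whose second factor is carried by $\partial E$.

Since $Z$ is simply-connected, van Kampen's theorem shows that $\pi_1(X_0-T_j)$ is generated by the images of two homomorphisms $h_+,h_-$ defined on $\pi_1(\Sigma)$. They satisfy:
\begin{itemize}
\item[-] $h_+\circ\varphi_*=h_+$ for all $\varphi\in\Mod(\Sigma)$;
\item[-] $h_-\circ\varphi_*=h_-$ for all $\varphi\in G(C)$;
\item[-] $h_+=h_-$ on loops disjoint from $b_j$.
\end{itemize}
On suitably based representatives of $a_i$ and $b_i$, the twist $t_{b_i}$ sends $a_i$ to $a_ib_i^{\pm1}$, and $t_{a_i}$ sends $b_i$ to $b_ia_i^{\pm1}$. So $h_+$ is trivial. Therefore $h_-$ kills $\pi_1(\Sigma-b_j)$, and it factors through the homomorphism $\pi_1(\Sigma)\to\Z$ given by intersection with $b_j$. By invariance under $G(C)$, it also kills the integers $x\cdot b_j$ with $x\in\Lambda$. Hence $h_-$ is trivial by \eqref{unit}. This proves that $X_0-T_j$, and so $X_0$, is simply-connected.

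Replacing some $N_i$ by one of the simply-connected pieces $Q_0$ and $Q$ replaces the fundamental group by a quotient of it. The same holds when $N_j-T_j$ is replaced by $Q_0-F'$, whose group is generated by a loop in $\partial Q_0$. The remaining statements follow.
\end{proof}

The parallel torus $\mathbb S^1\times\{-1\}\times b_j$ is not affected by the replacements. We denote by $\tau_j$ its class in any of the manifolds $X_0,Y_0,\dots,Y_n$. Up to sign, $\tau_j$ is the class of $T_j$ in $X_0$, and that of $F_j'$ in $Y_{j-1}$.

\begin{prop}\label{relations}
Let $Y$ be one of $X_0,Y_0,\dots,Y_n$. Then:
\begin{itemize}
\item[(i)] $\tau_1,\dots,\tau_n$ are linearly independent in $H_2(Y)$, and each of them is primitive;
\item[(ii)] for $v\in\F^n$, the class $\sum_jv_j\tau_j$ vanishes in $H_2(Y;\F)$ if and only if $v\in C$.
\end{itemize}
\end{prop}

\begin{proof}
We first construct, for each $x\in\Lambda$, a class $D_x\in H_2(Y)$ with
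\begin{equation}\label{dual}
D_x\cdot\tau_j=x\cdot b_j\qquad(j=1,\dots,n).
\end{equation}
Represent $x$ by a multicurve $\gamma$ crossing each annulus $A_j$ in spanning arcs, and consider $\{pt\}\times[-2,2]\times\gamma$ over the neck. Its end at level $-2$ bounds in $E_-$, because $x\in\Lambda$ and the monodromy group of $E_-$ is $G(C)$. Its other end bounds in $E_+$, because the coinvariants of $\Mod(\Sigma)$ on $H_1(\Sigma)$ vanish.

Capping both ends gives a 2-cycle in $X_0$ which meets each $N_j$ in meridian disks. If $N_j$ is replaced by $Q_0$ or $Q$, we replace these disks by singular disks in the new simply-connected piece. The resulting cycle meets the tori at level $-1$ only along $\{pt\}\times\{-1\}\times\gamma$. With the appropriate orientation, it satisfies \eqref{dual}.

\smallskip

(i) Independence follows by taking $x=2[a_j]$ in \eqref{dual}, and primitivity follows from \eqref{unit}.

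\smallskip

(ii) If $v\notin C$, choose $u\in C^\perp$ with $u\cdot v=1$. By \eqref{lambda} and \eqref{dual}, the class $D_{a(u)}$ has odd intersection with $\sum_jv_j\tau_j$, which is therefore non-zero modulo 2.

Now let $v\in C$, and let $\beta$ be the union of the curves $b_j$ with $v_j=1$. Let $P$ be the surface $S_-$ cut along the curves $c_i^-$. Modulo 2, the 3-chain $P\times\beta$ in $E_-$ has boundary
$$\partial S_-\times\beta\ +\ \sum_i c_i^-\times\bigl(\beta+\varphi_i^-(\beta)\bigr).$$
Each $\beta+\varphi^-_i(\beta)$ bounds modulo 2 in $\Sigma$, since $\varphi_i^-\in G(C)$. So $\partial S_-\times\beta$ bounds modulo 2 in $E_-\subset Y$. This cycle represents $\sum_jv_j\tau_j$.
\end{proof}

The classes $\tau_j$ span an isotropic subspace of dimension $n$. Hence all these manifolds have $b^+\ge n\ge3$, and their Seiberg--Witten invariants are defined. The next proof adapts the leading-coefficient argument by which \cite{FS} shows that knot surgery can destroy symplectic structures.

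\begin{prop}\label{detect}
Let $X=X_m(C)$. A primitive class $x\in H_2(X)$ belongs to $\{\pm\tau_1,\dots,\pm\tau_n\}$ if and only if $\Delta(e^{2x})$ divides $\SW_X$ in $\Z[H_2(X)]$.
\end{prop}

\begin{proof}
We first show that $Y_0$ is symplectic. Cap off $\Sigma$ with a disk, and fix area forms on the resulting closed surface and on $S$. By Moser's theorem, each $\varphi_i^\pm$ may be chosen area-preserving and equal to the identity on the disk. The sum of the two area forms then descends to a symplectic form on the closed bundle $\widehat E=E\cup(S\times\mathbb D^2)$.

For this form the tori $T_j$ are Lagrangian, and $S\times\{0\}$ is a symplectic surface of self-intersection zero. Now $X_0$ is the fiber sum of $\widehat E$ and $\widehat Z$ along this surface and a fiber. After rescaling the form of $\widehat Z$, Proposition \ref{gompf}(i) makes $X_0$ symplectic, with the $T_j$ still Lagrangian. By Propositions \ref{relations}(i) and \ref{gompf}(ii), we can make all the $T_j$ symplectic. Summing with the copies of $E(1)$, we get a symplectic form $\omega$ on $Y_0$.

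By Lemma \ref{pi1} and Proposition \ref{relations}(i), Theorem \ref{knotsurgery} applies to each step from $Y_{j-1}$ to $Y_j$. Therefore
\begin{equation}\label{product}
\SW_X=\pm\,\SW_{Y_0}\cdot\prod_{j=1}^n\Delta(e^{2\tau_j}).
\end{equation}
Since $\Delta$ is symmetric, this proves the ``only if'' part.

Conversely, suppose that $x$ is primitive, differs from all $\pm\tau_j$, and $\Delta(e^{2x})$ divides $\SW_X$. A common factor of $\Delta(e^{2x})$ and $\Delta(e^{2\tau_j})$ has its Newton polytope contained both in a line parallel to $x$ and in a line parallel to $\tau_j$. So it is an integer multiple of a monomial. It is then a unit, because the coefficients of $\Delta$ are coprime. As $\Z[H_2(X)]$ is a unique factorization domain, \eqref{product} implies that $\Delta(e^{2x})$ divides $\SW_{Y_0}$.

Choose an injective homomorphism $\lambda\colon H_2(Y_0)\to\mathbb R$ close to $\omega$, and order the monomials by the value of $\lambda$. By Theorem \ref{taubes}, the leading coefficient of $\SW_{Y_0}$ is $\pm1$. But leading coefficients are multiplicative, and that of $\Delta(e^{2x})$ is 2. This is a contradiction.
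\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Simple connectivity is part of Lemma \ref{pi1}. The Euler characteristic of $X_m(C)$ depends only on $n$ and $m$, by additivity.

The bundle $\widehat E$ extends over the handlebody in which all the curves $c_i^\pm$ bound disks, so its signature is zero. Novikov additivity then gives
$$\mathrm{sign}\,X_m(C)=-2(4g+4)-8n<0.$$
The intersection form is indefinite because $b^+\ge n$. It is odd because $Z$ contains a sphere of self-intersection $-(g+1)=-(4m+1)$. Hence the form depends only on $n$ and $m$, and by \cite{Freedman} so does the homeomorphism type.

\smallskip

(ii) One implication is Proposition \ref{invariance}. For the other, let $\Phi\colon X_m(C)\to X_m(C')$ be a diffeomorphism. Both signatures are negative, so $\Phi$ preserves the orientation, and hence the Seiberg--Witten invariant up to sign. By Proposition \ref{detect}, there is a permutation $\sigma$ such that $\Phi_*\tau_j=\pm\tau'_{\sigma(j)}$ for all $j$. Reducing modulo 2 and applying Proposition \ref{relations}(ii) to both manifolds, we conclude that $\sigma$ carries $C$ onto $C'$.
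\end{proof}

\section{From codes to triangulations}\label{sec.triangulations}

It remains to perform the construction in polynomial time. The index of $G(C)$ in $\Mod(\Sigma)$ can be exponentially large, so the first task is to find few, short generators.

Fix a finite generating set $\mathcal E$ of $\Mod(\Sigma_3)$, closed under inversion and containing the identity. We call a mapping class of $\Sigma_n$ \emph{elementary} if it is given by an element of $\mathcal E$ acting on three consecutive handles.

\begin{lemma}\label{generators}
There are a function $m(n)=O(n^3)$ and a polynomial-time algorithm which, given a generator matrix of a code $C$ of length $n\ge3$, lists $m(n)$ generators of $G(C)$. Each of them is a word of length $O(n^3)$ in elementary mapping classes.
\end{lemma}

\begin{proof}
An exchange of two adjacent handles is a word of bounded length in elementary classes. For $|I|=3$, a product of $O(n)$ such exchanges carries $\Sigma_{\{1,2,3\}}$ onto $\Sigma_I$, preserving the order of the three handles. We use it to identify $\Sigma_I$ with $\Sigma_3$. In this way any fixed element of $\Mod(\Sigma_3)$, acting on $\Sigma_I$, becomes an explicit word of length $O(n)$.

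Suppose first that $C=C_k$ is spanned by the first $k$ basis vectors. The elements of $\Mod(\Sigma_I)$ which lie in $G(C_k)$ form one of four finite-index subgroups of $\Mod(\Sigma_3)$, according to the number of indices $i\le k$ in $I$. Fix once and for all a finite generating set for each of these four groups. Letting $I$ vary, we obtain $O(n^3)$ words of length $O(n)$. They generate a subgroup $G'\subseteq G(C_k)$, and we claim that equality holds.

By Theorem \ref{torelli}, $G'$ contains the Torelli group. Its image in $\Sp(2n,\Z)$ contains every symplectic matrix which involves at most three handles and fixes $[b_1],\dots,[b_k]$ modulo 2.

The kernel of $\Sp(2n,\Z)\to\Sp(2n,\F)$ is generated by the squares of the elementary symplectic matrices, together with the sign changes on single handles (see \cite[Chapter II, Appendix to \S5]{Mumford}). Each of these involves at most two handles, so the image of $G'$ contains this kernel.

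Finally, consider the pointwise stabilizer of $[b_1],\dots,[b_k]$ in $\Sp(2n,\F)$. It is the semidirect product of the unipotent radical of the corresponding parabolic subgroup with $\Sp(2n-2k,\F)$. So it is generated by elementary symplectic matrices, and these lift to integral ones involving at most two handles. This proves the claim.

Now let $C$ be any code of dimension $k$. Gaussian elimination gives a product of $O(n^2)$ elementary transvections of $\F^n$ carrying $C_k$ onto $C$. Each transvection is induced by a mapping class acting as $[b_i]\mapsto[b_i]+[b_j]$, $[a_j]\mapsto[a_j]-[a_i]$, which can be taken to be a word of length $O(n)$. The product $\theta$ of these classes has length $O(n^3)$, and $G(C)=\theta\,G(C_k)\,\theta^{-1}$.

We conjugate the above generators by $\theta$. We then add copies of the identity until their number is $m(n)=c\binom n3$, for a suitable absolute constant $c\ge2$.
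\end{proof}

In the following procedure all cell decompositions are regular and PL. A \emph{fixed} decomposition is one taken from a finite list which is independent of the input.

\bigskip

\noindent\textbf{PROCEDURE C -- from an admissible code $C$ to a triangulation of $X_{m(n)}(C)$:}
\begin{itemize}
\item[(a)] Apply Lemma \ref{generators} to $C$ and to the zero code, obtaining the words $\varphi_i^\pm$ of Procedure A.

\item[(b)] Decompose $\Sigma$ as a row of $n$ copies of a fixed block, with each $A_j$ a subcomplex. Represent each element of $\mathcal E$ by a PL homeomorphism of three blocks which is the identity near their boundary. Take a fixed decomposition of its mapping cylinder which is the given one on both ends and a product on the vertical boundary.

Extend these by product cells over the remaining blocks, and stack them. For a word of length $\ell$, this decomposes the mapping cylinder into $O(n\ell)$ cells.

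\item[(c)] Decompose $S$ as a chain of $4m$ genus-one blocks along the axis of $\iota$, with the neck in the middle, in such a way that $\iota$ is cellular. Take as $c_i^\pm$ the $\iota$-invariant curves around the holes, and assign identity words to the last two blocks.

Each block has a fixed decomposition outside an annulus $\mathbb S^1\times[0,\ell]$ around $c_i^\pm$. This annulus has the product decomposition, $\ell\geq1$ being the length of $\varphi_i^\pm$.

\item[(d)] Over each such annulus, take the product of $\mathbb S^1$ with the mapping cylinder of $\varphi_i^\pm$. Over the rest of $S$, take the product with $\Sigma$. This gives $E$, with a product decomposition of $\partial E$.

The $N_j$ are subcomplexes, all with the same fixed decomposition. Replace them by copies of a fixed decomposition of $Q$ extending that of $\partial N_j$.

\item[(e)] Form the products of $S$ with a sphere having two holes and with a sphere having four holes, the holes being exchanged in pairs by $r$. Subdivide everything barycentrically twice, including the complex of step (d), and take the quotients of the two products by $\iota\times r$. The stars of the singular points have bounded size; replace each by a fixed triangulation of its resolution.

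Join the two resulting manifolds through the product of $\mathbb S^1$ with the mapping cylinder of $w$, subdivided in the same way. The map $w$ may be taken with support in the last two blocks of $S$, so this cylinder is obtained as in step (b). The result is $Z$.

\item[(f)] Glue the outputs of steps (d) and (e) along $S\times\mathbb S^1$, and subdivide barycentrically twice more.
\end{itemize}

Apart from fixed pieces, the procedure uses only products of manifolds of dimension at most three and free quotients of such products. On these, the PL structures and gluings agree with the smooth ones up to isotopy. The fixed pieces are given triangulations compatible with their smooth structures. Hence the output is a triangulation of the smooth manifold $X_{m(n)}(C)$.

We can now prove the two theorems stated in the Introduction.

\begin{proof}[Proof of Theorem \ref{intro1}]
Set $M(C)=X_{m(3n)}(C^{(3)})$. Statements (i) and (ii) follow from Theorem \ref{main} and Remark \ref{triple}.

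In Procedure C there are $O(n^3)$ words, each of length $O(n^3)$. So $S$ and $Z$ have $O(n^6)$ cells, and $E$ has $O(n^7)$. Each cell has a bounded number of faces, hence the subdivisions multiply these numbers only by a constant. After step (a), which takes polynomial time by Lemma \ref{generators}, the algorithm merely lists and glues copies of fixed pieces. Its total running time is therefore polynomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro2}]
Send a pair of codes $(C,C')$ of the same length to the pair of triangulations of $M(C)$ and $M(C')$. Send a pair of different lengths to the image of a fixed inequivalent pair of equal length. By Theorem \ref{intro1}, this is a polynomial-time many-one reduction, and its outputs are always simply-connected and homeomorphic. Composing it with the reduction of graph isomorphism to code equivalence in \cite{Petrank-Roth} gives the remaining statement.
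\end{proof}

\end{document}
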